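\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\area}{\operatorname{area}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\mathbb{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The number of touching pairs in packings of nearly congruent disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The contact number of a finite packing of disks counts the pairs of disks that touch. Harborth proved that its maximum over packings of $n$ congruent disks is $\lfloor 3n-\sqrt{12n-3}\rfloor$. We show that there is an absolute constant $\eps>0$ such that, for every $n$, the maximum is unchanged when the radii may be chosen freely from $[1-\eps,1]$. This proves a conjecture of K.~Bezdek and Khan. For large packings with a $2$-connected contact graph, we also improve the bound by a term proportional to the total size of the non-triangular faces.
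\end{abstract}

\section{Introduction}

A packing of disks is a finite family of closed disks in the plane with disjoint interiors. Its \emph{contact graph} has the centers as vertices, and two centers are joined by a segment when their disks touch. This is a plane graph, and its number of edges is the \emph{contact number} of the packing. We write $c_\eps(n)$ for the largest contact number of $n$ disks with radii in $[1-\eps,1]$.

The congruent case goes back to a question of Erd\H{o}s on repeated minimum distances. Harborth \cite{Har} solved it by showing
\[
c_0(n)=\lfloor 3n-\sqrt{12n-3}\rfloor .
\]
Heitmann and Radin \cite{HR} proved that the extremal packings lie on the triangular lattice; see also \cite{DF}. The same formula holds in normed planes whose unit disk is not a parallelogram, by Brass \cite{Bra}, and for matchstick graphs, by Lavoll\'ee and Swanepoel \cite{LS}. In all of these results the edges have exactly equal lengths.

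In their survey, K.~Bezdek and Khan \cite[Conjecture 3.3]{BK} conjectured that Harborth's bound survives a small variation of the radii, uniformly in $n$. They refer also to the closing remarks of \cite{Bra}. For a fixed $n$ this follows from compactness, so the uniformity is the whole problem. Harborth's proof adds up the angles along the outer polygon, each of which is at least $60^\circ$. With unequal radii each angle can fall short by an amount of order $\eps$, and the total error of order $\eps\sqrt n$ destroys the induction. Comparing the area of the outer polygon with its perimeter does tolerate the perturbation, but it gives at best the coefficient $(2\pi\sqrt3)^{1/2}=3.29\dots$ for $\sqrt n$ instead of $\sqrt{12}=3.46\dots$.

Our first result confirms the conjecture.

\begin{theorem}\label{thm:main}
There is an $\eps_0>0$ such that $c_{\eps}(n)=\lfloor 3n-\sqrt{12n-3}\rfloor$ for all $n\geq1$ and all $0\leq\eps\leq\eps_0$.
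\end{theorem}

We do not compute $\eps_0$. It is less than $0.3$, since a ring of five unit disks around a disk of radius $1/\sin36^\circ-1=0.701\dots$ has ten contacts, whereas $c_0(6)=9$.

Our second result says that every non-triangular face costs a definite amount.

\begin{theorem}\label{thm:faces}
There are $\eps_0>0$ and $n_0$ with the following property. Suppose a packing of $n\geq n_0$ disks with radii in $[1-\eps_0,1]$ has a $2$-connected contact graph, whose bounded faces have $k_1,\dots,k_F$ sides. Then its contact number is at most
\[
3n-\sqrt{12n-3}-\frac1{50}\sum_{j=1}^F(k_j-3).
\]
\end{theorem}

The plan of the proof resembles Strachan's treatment of contact numbers on the face-centered cubic lattice \cite[Section 4]{Str}. There the contact number is rewritten as a boundary term, the boundary is measured by counting lattice lines, and Minkowski's first inequality singles out the zonotope generated by the contact directions. In the plane this zonotope is the regular hexagon. Our packings lie on no lattice, so we construct a map from the packing to the plane of the triangular lattice and apply Minkowski's inequality to the image of the boundary. The map is exact away from the non-triangular faces. Its errors are proportional to the total size of those faces, rather than to $\sqrt n$.

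Several other ingredients have precedents. Lavoll\'ee and Swanepoel \cite{LS} combine Euler's formula with a hexagonal isoperimetric inequality in which an edge in a non-lattice direction costs a factor $2/\sqrt3$. The monotone dependence of angles on radii, and the closeness of hexagonal packings to conformal maps, are standard in the theory of circle packings \cite{CdV,RS}. Section \ref{sec:orient} is in the spirit of the piecewise rigidity theorem of Chambolle, Giacomini and Ponsiglione \cite{CGP}. In Section \ref{sec:proof} we lift a circle-valued function through its averages, as Brezis and Nirenberg do \cite{BN}. We also repair a map on balls chosen by the density of its defects, a device used in \cite{CFI}.

Theorem \ref{thm:faces} bounds the number of non-triangular faces in a large $2$-connected extremal packing. We expect that there are none, but we do not prove this.

\begin{conjecture}
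If $\eps$ is small enough, then every packing attaining $c_\eps(n)$ has the same contact graph as some extremal packing of congruent disks.
\end{conjecture}

\section{The contact number as an isoperimetric problem}

In this section we reduce both theorems to Proposition \ref{prop:iso}. We identify the plane with $\mathbb C$. After scaling and renaming $\eps$, we assume that all radii lie in $[\frac12,\frac{1+\eps}2]$, with $\eps$ small. The centers are then at distance at least $1$ from each other, and every contact edge has length in $[1,1+\eps]$.

The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. The symbol $o(1)$ denotes a quantity that tends to $0$ with $\eps$, uniformly over all packings. It may depend on parameters that were fixed beforehand.

Extend the set of centers to a maximal subset of the plane with mutual distances at least $1$, and let $\mathcal T$ be a Delaunay triangulation of this set. Its faces have circumradius at most $1$. Hence their sides lie in $[1,2]$ and their angles are at least $30^\circ$. Since $(1+\eps)^2<2$, the closed disk with a contact edge as diameter contains no third vertex. So every contact edge is an edge of $\mathcal T$. Three mutually touching disks span a triangle with no vertex inside it, which is therefore a face of $\mathcal T$. We call such a face a \emph{contact triangle}.

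Give weight $1$ to the contact edges and weight $2$ to all other edges of $\mathcal T$. Let $\ell(\cdot)$ denote the total weight of a set of edges. Thus $|e|\leq(1+\eps)\ell(e)$ and $\ell(e)\leq 2|e|$ for each edge $e$. We identify a set $S$ of faces with its union, and $\partial S$ consists of the edges lying in exactly one face of $S$.

\begin{definition}
A \emph{patch} is a pair $(\Omega,U)$, where $\Omega$ is the closed region bounded by a cycle of $\mathcal T$ and $U$ is a set of contact triangles in $\Omega$. Let $Z$ be the set of the remaining faces in $\Omega$, and let $V$ be the number of triangles in $U$. We put
\[
B=\ell(\partial\Omega),\qquad L=\ell(\partial Z),\qquad P=B+\kappa L,\qquad\text{where }\kappa=0.24 .
\]
\end{definition}

\begin{proposition}\label{prop:iso}
If $\eps$ is small enough, then every patch satisfies $6V\leq P^2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:faces}]
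Let the contact graph have $E$ edges, and let its outer cycle have $b$ edges. Put $Q=3n-E$ and $\delta=\sum_j(k_j-3)$. Euler's formula and the identity $2E=3F+\delta+b$ give
\[
Q=3+b+\delta,\qquad F=2n-Q+1 .
\]
Consider the patch bounded by the outer cycle, with $U$ the set of all triangular faces. There are at most $\delta$ other bounded faces, and they have at most $4\delta$ sides in total. Hence $V\geq F-\delta$ and $P\leq b+0.96\delta$.

Since $n\leq Cb^2$, we can choose $n_0$ so that $b\geq153$. Put $Q'=Q-\delta/50$. By Proposition \ref{prop:iso},
\begin{align*}
(Q'-3)^2&=(b+0.98\delta)^2\geq(b+0.96\delta)^2+0.04\,b\delta\\
&\geq6(2n-Q+1-\delta)+6.12\,\delta=12n-6Q'+6 .
\end{align*}
That is, $Q'^2\geq12n-3$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is given by congruent disks. For the upper bound put $g(n)=3n-\sqrt{12n-3}$, and consider a packing with more than $g(n)$ contacts and with $n$ minimal. Clearly $n\geq3$.

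If its contact graph is not $2$-connected, then it is the union of two contact graphs that share one vertex and have $n_1,n_2\geq2$ vertices. Concavity of the square root gives $g(n_1)+g(n_2)\leq g(1)+g(n)=g(n)$, a contradiction. So the graph is $2$-connected, and Theorem \ref{thm:faces} shows that $n<n_0$.

Suppose such packings existed for a sequence $\eps\to0$. Along a subsequence they have the same connected contact graph and converge, after translation, to a packing of congruent disks. The limit retains all the contacts, contrary to Harborth's theorem.
\end{proof}

We now state the isoperimetric inequality that we use. Let $u_j=e^{i\pi j/3}$ and
\[
N(v)=\frac1{\sqrt3}\sum_{j=0}^2|\operatorname{Im}(v\overline{u_j})| .
\]
Up to a bounded error, $2N(v)$ is the number of lines of the unit triangular lattice that cross a segment with direction vector $v$. The norm $N$ equals $1$ at the sixth roots of unity, and $|v|\leq N(v)\leq\frac2{\sqrt3}|v|$. Gradients of real functions are written as complex numbers.

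\begin{theorem}[Minkowski, Wulff]\label{thm:wulff}
Every compactly supported real function $f$ of bounded variation on the plane satisfies
\[
(8\sqrt3)^{1/2}\|f\|_2\leq\int N(i\nabla f).
\]
The same holds for any rotated copy of $N$.
\end{theorem}

For indicator functions this is Minkowski's first inequality for the hexagon $\sum_j[0,u_j]$, in Wulff's form for sets of finite perimeter \cite[Chapter 20]{Mag}. The general case follows by the coarea formula.

For a closed Lipschitz curve $\gamma$, let $A(\gamma)=\frac12\oint\gamma\times\gamma'$ be its signed area, where $v\times v'=\operatorname{Im}(\bar vv')$. Then
\begin{equation}\label{eq:curve}
8\sqrt3\,A(\gamma)\leq\Big(\oint N(\gamma')\Big)^2 .
\end{equation}
For a polygon, apply Theorem \ref{thm:wulff} to the winding number $f$, for which $A(\gamma)=\int f\leq\int f^2$. Other curves are limits of inscribed polygons.

\section{The orientation of contact triangles}\label{sec:orient}

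Here we show that the orientation of the contact triangles behaves almost like a locally constant function. For a contact triangle $T$, let $\delta_T$ be the largest difference between two of its three radii. Its sides differ by at most $\delta_T$, and its angles are within $C\delta_T$ of $\pi/3$. The first lemma is where it matters that the edge lengths are sums of radii, and not merely close to $1$.

\begin{lemma}\label{lem:energy}
Every finite set $S$ of contact triangles satisfies $\sum_{T\in S}\delta_T^2\leq C\eps^2\ell(\partial S)$.
\end{lemma}

\begin{proof}
Let $T$ have radii $r_j$ and angles $\alpha_j$ at its vertices. The sides opposite to vertices $j$ and $k$ differ by $r_k-r_j$. By the law of sines, $\alpha_k-\alpha_j$ equals $r_j-r_k$ times a factor close to $\sqrt3$. Since the angles sum to $\pi$,
\[
\sum_j\Big(\frac\pi3-\alpha_j\Big)\Big(r_j-\frac12\Big)=\frac13\sum_{j<k}(\alpha_k-\alpha_j)(r_j-r_k)\geq\frac{\delta_T^2}3 .
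\]
Add this over $T\in S$ and collect the terms at each vertex. A vertex not on $\partial S$ is surrounded by exactly six triangles, whose angles sum to $2\pi$, so it contributes $0$. Each of the at most $\ell(\partial S)$ other vertices contributes at most $C\eps^2$.
\end{proof}

Let $\Sp$ be the unit circle. For each contact triangle $T$, choose a side vector $v$ and put $h_T=(v/|v|)^6\in\Sp$. Another choice of side changes $h_T$ by at most $C\eps$. Given a finite set $U$ of contact triangles, let $h$ be the function equal to $h_T$ on each $T\in U$ and to $0$ elsewhere.

On an edge of $\partial U$, functions of $h$ take their value from the adjacent triangle of $U$. We write $\nu$ for the outer unit normal and $\tau=i\nu$ for the unit tangent.

\begin{lemma}\label{lem:green}
Let $\chi:\Sp\to[-1,1]$ be continuous. Put $f=\chi(h)$ on $U$ and $f=0$ elsewhere. Every real Lipschitz function $\zeta$ satisfies
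\[
\Big|\int_Uf\,\nabla\zeta-\int_{\partial U}f\zeta\,\nu\Big|\leq o(1)\Big(\int_U|\nabla\zeta|+\int_{\partial U}|\zeta|\Big).
\]
The factor $o(1)$ is at most $1$ and depends only on $\eps$ and $\chi$. It can be taken the same for all rotated copies of $\chi$.
\end{lemma}

\begin{proof}
The estimate is trivial with factor $1$. By uniform approximation with trigonometric polynomials, it suffices to prove it for $f=h^m$, $m\in\mathbb Z$, with a factor $C_m\eps$. Implied constants below may depend on $m$. Put $p=6m+1$.

Let $v_1,v_2,v_3$ be the counterclockwise side vectors of $T\in U$, and let $q=e^{2\pi i/3}$. We can write $v_j=vq^j(1+t_j)$ with $|v|=|v_1|$ and $|t_j|\leq C\delta_T$. From $\sum_j v_j=0$ we get $\sum_j q^jt_j=0$. Since $q^p=q$, the terms of order zero and one vanish in
\begin{equation}\label{eq:second}
\sum_jv_j^p=v^p\sum_jq^j(1+t_j)^p=O(\delta_T^2).
\end{equation}
We also have $v_j^p=v_jh_T^m+O(\eps)$.

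Let $\zeta_T$ and $\zeta_e$ be the means of $\zeta$ on a triangle and on an edge. For a side $e$ of $T$, the trace and Poincar\'e inequalities give $|\zeta_e-\zeta_T|\leq C\int_T|\nabla\zeta|$. We evaluate
\[
\Sigma=\sum_{T\in U}\sum_j(\zeta_{e_j}-\zeta_T)\,v_j^p
\]
in two ways, where $e_j$ is the side of $T$ with vector $v_j$.

First, $\sum_j(\zeta_{e_j}-\zeta_T)v_j=\oint_{\partial T}\zeta\,dz=i\int_T\nabla\zeta$. Therefore
\[
\Sigma=i\int_Uh^m\nabla\zeta+O\Big(\eps\int_U|\nabla\zeta|\Big).
\]
Second, since $p$ is odd, the terms $\zeta_{e_j}v_j^p$ cancel on edges shared by two triangles of $U$. With \eqref{eq:second} this gives
\[
\Sigma=i\int_{\partial U}h^m\zeta\,\nu+O\Big(\eps\int_{\partial U}|\zeta|\Big)+O\Big(\sum_{T\in U}|\zeta_T|\delta_T^2\Big).
\]
To bound the last sum, apply Lemma \ref{lem:energy} to $S_t=\{T\in U:|\zeta_T|>t\}$:
\[
\sum_{T\in U}|\zeta_T|\delta_T^2\leq C\eps^2\int_0^\infty\ell(\partial S_t)\,dt\leq C\eps^2\Big(\int_U|\nabla\zeta|+\int_{\partial U}|\zeta|\Big).
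\]
Here the middle integral is the sum, over all edges, of the jumps of the function equal to $|\zeta_T|$ on each $T\in U$ and to $0$ elsewhere.
\end{proof}

To turn this into a bound on oscillations we use a special case of the solvability of the divergence equation on John domains \cite{ADM,DRS}.

\begin{theorem}[Acosta, Dur\'an, Muschietti]\label{thm:div}
Let $D$ be the image of an open square under a $K$-bi-Lipschitz map. For each $\varphi\in L^3(D)$ with mean zero, there is a vector field $\xi\in W^{1,3}_0(D)$ with $\operatorname{div}\xi=\varphi$ and $\|\nabla\xi\|_3\leq C_K\|\varphi\|_3$.
\end{theorem}

\begin{lemma}\label{lem:poinc}
Let $f$ be as in Lemma \ref{lem:green}. Let $D$ be the image of an open square of side $r$ under a $K$-bi-Lipschitz map, with $K$ an absolute constant, and let $f_D$ be the mean of $f$ on $D$. Then
\[
\Big(\frac1{\area(D)}\int_D|f-f_D|^{3/2}\Big)^{2/3}\leq C\,\frac{\len(\partial U\cap D)}r+o(1).
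\]
\end{lemma}

\begin{proof}
Take $\varphi$ and $\xi$ as in Theorem \ref{thm:div}. The inequalities of Morrey and H\"older give $\|\xi\|_\infty\leq Cr^{1/3}\|\varphi\|_3$ and $\|\nabla\xi\|_1\leq Cr^{4/3}\|\varphi\|_3$. Approximate $\xi$ by smooth fields with compact support in $D$, and apply Lemma \ref{lem:green} to both components. We obtain
\[
\Big|\int_Df\varphi\Big|\leq\Big(C\,\frac{\len(\partial U\cap D)}r+o(1)\Big)r^{4/3}\|\varphi\|_3 .
\]
The lemma follows by duality.
\end{proof}

\section{The isoperimetric inequality for patches}\label{sec:proof}

This section contains the proof of Proposition \ref{prop:iso}. Suppose that, for some packing, there is a patch with $6V>P^2$. Since $25P$ is an integer, we can choose such a patch $(\Omega,U)$ with $P$ minimal. We keep it fixed and derive a contradiction for small $\eps$.

\subsection{The boundary has no shortcuts}

\begin{lemma}\label{lem:chord}
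Any two points $x,y\in\partial\Omega$ are joined by an arc of $\partial\Omega$ of length at most $C|x-y|$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a path of $\mathcal T$ that meets $\partial\Omega$ exactly in its two ends. We claim that one of the two arcs of $\partial\Omega$ between these ends has weight at most $5\ell(\sigma)$. Suppose both have larger weight.

If $\sigma$ lies outside $\Omega$, then $\sigma$ and one of the arcs, say $\alpha$, bound a region outside $\Omega$. Add this region to $\Omega$ and keep $U$ unchanged. Then $V$ stays the same, while $P$ changes by at most $(1+\kappa)\ell(\sigma)-(1-\kappa)\ell(\alpha)<0$. This contradicts minimality.

If $\sigma$ lies inside $\Omega$, it splits the patch into two patches with $V_1+V_2=V$. Put $t=(1+\kappa)\ell(\sigma)$. Then $P_1+P_2\leq P+2t$ and $P_1,P_2\geq4t$. In particular $P_1,P_2<P$, so $6V_j\leq P_j^2$ by minimality. Now
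\[
P^2\geq(P_1+P_2-2t)^2=P_1^2+P_2^2+2(P_1-2t)(P_2-2t)-4t^2\geq6V ,
\]
a contradiction. This proves the claim.

Two vertices $x,y$ of $\partial\Omega$ are joined by a path of $\mathcal T$ of weight at most $C|x-y|$, which can be found among the faces meeting the segment $[x,y]$. Split this path at its vertices on $\partial\Omega$. Each piece is an edge of $\partial\Omega$ or is covered by the claim, so the lemma holds for vertices. It extends to all points because adjacent edges make an angle of at least $30^\circ$, and disjoint edges are at distance at least $\frac12$.
\end{proof}

The next theorem is from \cite{Tuk}; an explicit constant is given in \cite{DP}.

\begin{theorem}[Tukia]\label{thm:tukia}
Every $K$-bi-Lipschitz map from the boundary of a square into the plane extends to a $K'$-bi-Lipschitz map of the square, where $K'$ depends only on $K$.
\end{theorem}

Let $R$ be a quarter of the length of $\partial\Omega$. By Lemma \ref{lem:chord} and Theorem \ref{thm:tukia}, there is a $C$-bi-Lipschitz map of $[0,R]^2$ onto $\Omega$. Transfer the maximum-norm distance of the square to a metric $d$ on $\Omega$, and let $D(x,r)\subseteq\Omega$ denote the closed balls of $d$.

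We have $D(x,R)=\Omega$. For $r\leq R$, the ball $D(x,r)$ is the image of a rectangle with sides in $[r,2r]$, so Lemma \ref{lem:poinc} applies to its interior. For $r<R/2$, its intersection with $\partial\Omega$ is empty or is an arc of length at most $Cr$. Finally,
\begin{equation}\label{eq:sizes}
cR\leq B\leq B+\kappa L<\sqrt{6V}\leq CR .
\end{equation}

\subsection{The non-triangular part is small}

\begin{lemma}\label{lem:small}
$L=o(1)R$.
\end{lemma}

\begin{proof}
Let $f$ be as in Lemma \ref{lem:green}, with $\chi\geq0$, and let $N'$ be a rotated copy of $N$. We first show that
\begin{equation}\label{eq:grain}
(8\sqrt3)^{1/2}\|f\|_2\leq\int_{\partial U}fN'(\tau)+o(1)R .
\end{equation}
Fix $0<t<1$, and let $g$ be the convolution of $f$ with a standard mollifier supported in a disk of radius $tR$. Apply Lemma \ref{lem:green} to the translates of the mollifier and integrate over the translations. Since $\len(\partial U)\leq CR$ by \eqref{eq:sizes}, we get
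\[
\int N'(i\nabla g)\leq\int_{\partial U}fN'(\tau)+o(1)R .
\]
Next tile the plane by squares of side $tR$. On each tile, the integral of $|f-g|$ is at most $C\int_D|f-f_D|$, where $D$ is the concentric square of side $3tR$. Summing Lemma \ref{lem:poinc} over the tiles for which $D$ meets $\Omega$ gives
\[
\|f-g\|_2^2\leq\|f-g\|_1\leq(Ct+o(1))R^2 .
\]
Apply Theorem \ref{thm:wulff} to $g$. As $t$ is arbitrary, \eqref{eq:grain} follows.

Now fix a large integer $k$ and divide $\Sp$ into $k$ equal arcs. Let $\chi_j:\Sp\to[0,1]$ be continuous, vanish off the $j$th arc, and equal $1$ on a fraction $1-1/k$ of that arc. Put $f_j=\chi_j(h)$ on $U$, $f_j=0$ elsewhere, and $x_j=\|f_j\|_2^2/\area(U)$. By averaging, we can rotate all the $\chi_j$ together so that $\sum_j x_j\geq1-1/k$. Number them so that $x_1$ is the largest.

Let $b_j$ and $l_j$ be the sums of the values of $f_j$ over the edges of $\partial U$ that do and do not lie on $\partial\Omega$, respectively. Then $\sum_j b_j\leq B$ and $\sum_j l_j\leq L$. Choose a rotated copy $N_j$ of $N$ such that $N_j(\tau)\leq1+C/k+C\eps$ on every edge where $f_j>0$.

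Put $W=\sqrt{6V}$, so that $(8\sqrt3\area(U))^{1/2}=(1+O(\eps))W$. Below, $\mathcal E$ stands for any term bounded by $(C/k+o(1))R$. By \eqref{eq:grain},
\[
W\sqrt{x_j}\leq(1+C/k)(b_j+l_j)+o(1)R .
\]
Also $\sum_j\sqrt{x_j}\geq(1-1/k)/\sqrt{x_1}\geq(1-1/k)(2-\sqrt{x_1})$. Summing over $j$, and separately taking $j=1$, we find
\[
W(2-\sqrt{x_1})\leq B+L+\mathcal E,\qquad W\sqrt{x_1}\leq b_1+L+\mathcal E .
\]
Adding these gives
\begin{equation}\label{eq:one}
2W\leq B+b_1+2L+\mathcal E .
\end{equation}

On the other hand, Theorem \ref{thm:wulff} for the indicator function of $\Omega$ and the norm $N_1$ gives $W\leq b_1+\frac2{\sqrt3}(B-b_1)+\mathcal E$. With $a=1-\frac{\sqrt3}2$ this reads
\begin{equation}\label{eq:two}
(1-a)W\leq B-ab_1+\mathcal E .
\end{equation}
Add $a$ times \eqref{eq:one} to \eqref{eq:two}. The result is
\[
W\leq B+\frac{2a}{1+a}L+\mathcal E\leq B+0.237L+\mathcal E .
\]
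Since $W>B+0.24L$, we conclude that $L\leq(C/k+o(1))R$. This holds for every fixed $k$, which proves the lemma.
\end{proof}

\subsection{Assigning lattice directions}

Fix a small $\eta>0$, to be chosen at the end, and put $\lambda=\eta^{3/2}$. The constants $C$ and $c$ do not depend on $\eta$, and $\eps$ is taken small in terms of $\eta$.

Let $\mu$ be the length measure on $\partial Z$. Its total mass is at most $(1+\eps)L$, and $\partial U\setminus\partial\Omega\subseteq\partial Z$. For $x\in\Omega$ and $0<r\leq R$, let $H(x,r)$ be the mean of $h$ on $D(x,r)$. Call the pair $(x,r)$ \emph{sparse} if $\mu(D(x,s))\leq3\eta s$ for all $s\in[r,R]$.

\begin{lemma}\label{lem:conc}
If $(x,r)$ is sparse, then there is a $z\in\Sp$ such that $|h-z|\leq\lambda$ on $D(x,r)$, except on a set of area at most $C\lambda r^2$. In particular $|H(x,r)-z|\leq C\lambda$.
\end{lemma}

\begin{proof}
Let $p(s)$ be the proportion of $D(x,s)$ covered by $U$. Lemma \ref{lem:poinc} with $\chi=1$ gives $\min\{p(s),1-p(s)\}\leq C\lambda$ for all $s\in[r,R]$. The function $p$ is continuous, and $p(R)\geq c$ by \eqref{eq:sizes}. Hence $p(r)\geq1-C\lambda$.

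Let $y$ and $y'$ be independent uniform points of $D(x,r)$, and put $M=\lceil4/\lambda\rceil$. Apply Lemma \ref{lem:poinc} to the real and imaginary parts of $h^m$. This shows that
\[
\mathbb E\,|h(y)^m-h(y')^m|^{3/2}\leq C\lambda\qquad(1\leq m\leq M).
\]
If $z,z'\in\Sp$ and $|z-z'|>\lambda$, then the mean of $(z\overline{z'})^m$ over $1\leq m\leq M$ has modulus at most $\frac12$. So the mean of $|z^m-z'^m|^2$ is at least $1$, and the mean of $|z^m-z'^m|^{3/2}$ is at least $2^{-1/2}$.

Therefore the probability that $y,y'\in U$ and $|h(y)-h(y')|>\lambda$ is at most $C\lambda$. Take $z=h(y')$ for a suitable $y'\in U$.
\end{proof}

We now cover $\partial Z$ by balls. For $x\in\Omega$ put
\[
\rho(x)=\max\{r\geq0:\mu(D(x,r))\geq\eta r\}.
\]
Fix a small absolute constant $r_0>0$. If $D(x,r_0)$ meets $\partial Z$, then $\mu(D(x,2r_0))\geq cr_0\geq2\eta r_0$, because $\partial Z$ is a union of edges of length at least $1$. It follows that either $\rho(x)>r_0$, or else $\rho(x)=0$ and $D(x,r_0)$ misses $\partial Z$.

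By the Vitali covering lemma, there are disjoint balls $D(x_j,\rho(x_j))$ of positive radius such that the balls
\[
D_j=D(x_j,r_j),\qquad r_j=5\rho(x_j),
\]
cover $\{\rho>0\}$. Disjointness gives
\begin{equation}\label{eq:radii}
\sum_jr_j\leq10L/\eta .
\end{equation}
So there are finitely many of these balls, and we order them so that $r_1\geq r_2\geq\cdots$. By Lemma \ref{lem:small} we may assume $r_1<R/10$. We write $tD_j$ for $D(x_j,tr_j)$ and put $Y=\Omega\setminus\bigcup_jD_j$.

Every pair $(x,r)$ with $x\in Y$ is sparse. Moreover $\mu(D(x_j,s))\leq\eta s$ for all $s\geq r_j$. Hence $(x_j,3r_j)$ is sparse, and so is $(y,r_j)$ for each $y\in2D_j$.

Call a real-linear map of $\mathbb C$ a \emph{lattice map} of a contact triangle $T$ if it preserves orientation and sends the side vectors of $T$ to sixth roots of unity. Such a map takes $T$ to a triangle of area $\sqrt3/4$. For each real $\theta$ with $e^{6i\theta}=h_T$, exactly one lattice map of $T$ is within $C\eps$ of multiplication by $e^{-i\theta}$. The next lemma chooses these maps consistently.

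\begin{lemma}\label{lem:lift}
There are real numbers $\theta_j$ and a measurable field $\omega$ of real-linear maps on $\Omega$, with $|\omega|\leq2$, such that the following hold.
\begin{enumerate}
\item[(a)] $Y\subseteq U$. On the part of each triangle that lies in $Y$, the field $\omega$ is a locally constant lattice map of that triangle. As a complex-valued $1$-form, $\omega$ is closed on $Y$.
\item[(b)] $|h-e^{6i\theta_j}|\leq\lambda$ on $3D_j$, except on a set of area at most $C\lambda r_j^2$.
\item[(c)] $\int_{2D_j}|\omega-e^{-i\theta_j}|\leq C\lambda r_j^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of pairs $(x,r)$ such that $|H(x,s)|>\frac12$ for all $s\in[r,R]$. It is relatively open in $\Omega\times(0,R]$, and it contains all sparse pairs by Lemma \ref{lem:conc}. The value $H(x,R)$ does not depend on $x$. Fix an argument of this value and continue it along the segments $\{x\}\times[r,R]$. We obtain a continuous function $\Theta$ on $\mathcal H$ with $H=|H|e^{6i\Theta}$.

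Call $x$ \emph{regular} if it is interior to a face and $(x,r)\in\mathcal H$ for all $r\in(0,R]$. In that case $H(x,r)=h(x)$ for small $r$. Hence $x\in U$, and for small $r$ the value $\Theta(x,r)$ is a constant $\theta(x)$ with $e^{6i\theta(x)}=h(x)$. Let $\omega(x)$ be the lattice map of the triangle containing $x$ that is close to $e^{-i\theta(x)}$. At all other points put $\omega=0$.

(a) Let $x\in Y$. The connected set $D(x,r_0)$ misses $\partial Z$, and $H(x,r_0)\neq0$, so this ball lies in $U$. Its interior meets at most $C$ triangles, and they are connected through common sides. So $h$ varies there by at most $C\eps$. If $x$ is interior to a face, it follows that $x$ is regular and $|\theta(x)-\Theta(x,r_0)|\leq C\eps$.

Since $\Theta(\cdot,r_0)$ is continuous on $Y$, every point of $Y$ has a neighborhood on which $\theta$ varies by at most $C\eps$. Distinct sixth roots of unity are at distance at least $1$. So in this neighborhood $\omega$ is constant on each triangle, and two adjacent triangles send their common side to the same vector. Thus $\omega$ is closed there.

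(b) Apply Lemma \ref{lem:conc} to $(x_j,3r_j)$ to get $z_j\in\Sp$. Then $\int_{3D_j}|h-z_j|\leq C\lambda r_j^2$, so $|H(y,r_j)-z_j|\leq C\lambda$ for all $y\in2D_j$. Since $2D_j$ is connected, there is a single number $\theta_j$ with $e^{6i\theta_j}=z_j$ and $|\Theta(y,r_j)-\theta_j|\leq C\lambda$ for all these $y$.

(c) Consider the points $y\in2D_j$ such that, for some $s\leq r_j$, the mean of $|h-z_j|$ on $D(y,s)$ exceeds $\frac1{10}$. By the weak-type maximal inequality, they form a set of area at most $C\lambda r_j^2$.

For any other $y\in 2D_j$, the value $H(y,s)$ stays within $\frac1{10}$ of $z_j$ for all $s\leq r_j$. If such a point $y$ is interior to a face, then it is regular and $6|\theta(y)-\theta_j|<\pi/2$. Therefore $|\omega(y)-e^{-i\theta_j}|\leq C|h(y)-z_j|+C\eps$. Integrating proves (c).
\end{proof}

\subsection{Mapping the patch to the triangular lattice}

We replace $\omega$ by a rotation on each ball $D_j$, correct the result to a closed form, and apply \eqref{eq:curve} to the boundary values of its primitive.

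Let $\varphi_j$ be the function $2-d(\cdot,x_j)/r_j$, truncated to $[0,1]$. Put
\[
\psi_j=\max_{k\leq j}\varphi_k-\max_{k<j}\varphi_k\quad(j\geq1),\qquad\psi_0=1-\sum_{j\geq1}\psi_j ,
\]
where an empty maximum is $0$. These functions are nonnegative, and $\psi_0$ vanishes off $Y$. For $j\geq1$, the function $\psi_j$ vanishes off $2D_j$, and $|\nabla\psi_j|\leq C/r_j$ because the radii decrease. From now on, sums over $j$ start at $1$. Define
\[
\widetilde\omega=\psi_0\,\omega+\sum_j\psi_j\,e^{-i\theta_j}\,dz .
\]
By Lemma \ref{lem:lift}(a),
\[
d\widetilde\omega=\sum_jd\psi_j\wedge(e^{-i\theta_j}dz-\omega)=:J\,dx\wedge dy .
\]
The function $J$ is bounded. By Lemma \ref{lem:lift}(c) and \eqref{eq:radii},
\begin{equation}\label{eq:curl}
\|J\|_1\leq C\lambda\sum_jr_j\leq C\sqrt\eta\,L .
\end{equation}

For $(x,y)$ in the interior of $\Omega$, let $g(x,y)$ be the integral of $J$ along the vertical chord of $\Omega$ through this point, from the lower end of the chord up to $(x,y)$. The form $\beta=g\,dx$ satisfies $d\beta=-d\widetilde\omega$. Extend $g$ to the ends of the chords by continuity along them. Then
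\[
\int_\Omega|\beta|\leq CR\|J\|_1,\qquad\int_{\partial\Omega}|\beta(\tau)|\leq\|J\|_1 .
\]
Since $\Omega$ is a simply connected polygon, there is a Lipschitz map $w:\Omega\to\mathbb C$ with $dw=\widetilde\omega+\beta$. Let $\gamma$ be the restriction of $w$ to $\partial\Omega$, parametrized counterclockwise by arc length on $\partial\Omega$. Then $\gamma'=\widetilde\omega(\tau)+\beta(\tau)$. To see this, translate each boundary edge slightly into $\Omega$, vertically unless the edge is vertical, and pass to the limit.

We first bound the area of $\gamma$ from below. By Stokes' theorem, $A(\gamma)=\int_\Omega\det(\widetilde\omega+\beta)$. Here $\det\beta=0$ and $|\widetilde\omega|\leq2$. Off $\bigcup_j2D_j$, the field $\widetilde\omega$ consists of lattice maps. Hence
\begin{equation}\label{eq:area}
A(\gamma)\geq\frac{\sqrt3}4V-C\sum_jr_j^2-CR\|J\|_1 .
\end{equation}

Next we estimate the length. Some boundary edges in $2D_j$ may have an orientation far from $\theta_j$, and these need separate treatment. Choose a continuous $\chi:\Sp\to[0,1]$ with $\chi(z)=0$ for $|z-1|\leq\lambda$ and $\chi(z)=1$ for $|z-1|\geq2\lambda$. Put $\chi_j=\chi(e^{-6i\theta_j}h)$ on $U$, and put $\chi_j=1$ on the edges of $\partial\Omega\setminus\partial U$. With $a=1-\frac{\sqrt3}2$ as before, define on $\partial\Omega$
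\[
\sigma_j=a\,\psi_j\chi_j\,e^{-i\theta_j}\tau .
\]

We have $(1-a\chi_j)N(e^{-i\theta_j}\tau)\leq1+C\lambda$ on $\partial\Omega$. Indeed, where $\chi_j=1$ this follows from $N\leq\frac2{\sqrt3}|\cdot|$. Elsewhere $e^{-i\theta_j}\tau$ is within $C\lambda$ of a sixth root of unity. Moreover, on an edge $e$ we have $N(\omega(\tau))=\ell(e)/|e|$ wherever $\psi_0>0$, and always $1\leq(1+\eps)\ell(e)/|e|$. Since $\int_{\partial\Omega}\psi_j\leq Cr_j$, it follows that
\begin{equation}\label{eq:length}
\oint N\Big(\gamma'-\sum_j\sigma_j\Big)\leq B+C\lambda\sum_jr_j+C\|J\|_1\leq B+C\sqrt\eta\,L .
\end{equation}

The vector sum of each $\sigma_j$ is controlled by the nearby part of $\partial Z$. Apply Lemma \ref{lem:green} with $f=\chi_j$ and $\zeta=\psi_j$. Lemma \ref{lem:lift}(b) gives $\int_U\chi_j|\nabla\psi_j|\leq C\lambda r_j$, and $\len(\partial U\cap2D_j)\leq Cr_j$. Therefore
\[
\Big|\int_{\partial U}\psi_j\chi_j\tau\Big|\leq C\lambda r_j .
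\]
The edges lying in exactly one of $\partial U$ and $\partial\Omega$ are precisely the edges of $\partial Z$. So
\[
\Big|\oint\sigma_j\Big|\leq a\int\psi_j\,d\mu+C\lambda r_j .
\]
Since $\sum_j\psi_j\leq1$ and $2a/\sqrt3<0.1548$, we obtain
\begin{equation}\label{eq:sum}
\sum_jN\Big(\oint\sigma_j\Big)\leq(0.155+C\sqrt\eta)L .
\end{equation}

The function $\sigma_j$ is supported on the arc $I_j=\partial\Omega\cap2D_j$. Let $\overline\sigma_j$ equal the mean of $\sigma_j$ on $I_j$, and $0$ elsewhere; arcs of length zero are ignored. Then $\sigma_j-\overline\sigma_j$ has a primitive supported on $I_j$, with total variation at most $Cr_j$. Let $\Delta$ be the sum of these primitives, and put $\widehat\gamma=\gamma-\Delta$. This is a closed curve, and \eqref{eq:length} and \eqref{eq:sum} give
\begin{equation}\label{eq:final}
\oint N(\widehat\gamma')\leq B+(0.155+C\sqrt\eta)L .
\end{equation}

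Each of $\|\Delta\|_\infty$, $\oint|\Delta'|$ and $\int_{\bigcup_j I_j}|\gamma'|$ is at most $C\sum_jr_j$. Hence
\[
|A(\widehat\gamma)-A(\gamma)|=\Big|\frac12\oint\Delta\times\Delta'-\oint\Delta\times\gamma'\Big|\leq C\Big(\sum_jr_j\Big)^2 .
\]
Apply \eqref{eq:curve} to $\widehat\gamma$, and use \eqref{eq:radii}, \eqref{eq:curl}, \eqref{eq:area} and \eqref{eq:final}. For small $\eta$ we arrive at
\[
6V\leq(B+0.16L)^2+C\Big(\sqrt\eta+\frac{L}{\eta^2R}\Big)RL .
\]
On the other hand, $P^2-(B+0.16L)^2\geq0.16\,BL\geq cRL$. Choose $\eta$ so that $C\sqrt\eta\leq c/2$. By Lemma \ref{lem:small}, we can then choose $\eps$ so that $CL/(\eta^2R)\leq c/2$. This gives $6V\leq P^2$, contrary to the choice of the patch. Proposition \ref{prop:iso} is proved, and with it Theorems \ref{thm:main} and \ref{thm:faces}.

\end{document}
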